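\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Potentials with the Same Phase Shifts]
{Real-Analytic Potentials with the Same Semiclassical Phase Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit noncongruent short-range potentials on the Euclidean plane whose
phase shifts at a prescribed energy coincide, with multiplicities, for every
value of Planck's constant. The inverse phase shift problem for semiclassical
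Schr\"odinger operators therefore has a negative answer in the short-range
class. The potentials are explicit and real analytic, decay like $|z|^{-3}$,
and can be taken as close as we wish to a radial potential. A second pair is
everywhere negative and has nine Coulomb centers.
\end{abstract}

\subjclass[2020]{Primary 81U40; Secondary 35P25, 58J53}

\keywords{Phase shifts, scattering matrix, inverse scattering at fixed energy,
Sunada method, transplantation}

\maketitle

\section{Introduction}

Kac asked whether the eigenvalues of a drum determine its shape \cite{Kac},
and Gordon, Webb, and Wolpert showed that they do not \cite{GWW}. For a
Schr\"odinger operator $-h^2\Delta+V$ with a decaying potential, the positive
spectrum is continuous, and the part of the eigenvalues is played by the phase
shifts. We recall their definition in the plane.

Write $\R^2=\C$, and let $\T$ be the unit circle. We call a potential $V$
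\emph{admissible} if it is real, belongs to $L^{3/2}_{\mathrm{loc}}(\C)$, and
is $O(|z|^{-3})$ at infinity. Let $E,h>0$ and $k=\sqrt E/h$. By a solution of
\begin{equation}
-h^2\Delta u+Vu=Eu
\label{eq:schrodinger}
\end{equation}
we mean a continuous function on $\C$ satisfying the equation in the sense of
distributions. A solution has \emph{radiation data}
$(f,g)\in C(\T)\times C(\T)$ if
\begin{equation}
u(r\omega)=r^{-1/2}\Bigl(e^{-\iu(kr-\pi/4)}f(-\omega)
+e^{\iu(kr-\pi/4)}g(\omega)+o(1)\Bigr)
\label{eq:data}
\end{equation}
as $r\to\infty$, uniformly in $\omega\in\T$. The map $f\mapsto g$ extends to a
unitary operator $S_h(E;V)$ on $L^2(\T)$, the scattering matrix, which differs
from the identity by a compact operator. If its eigenvalues are written as
$e^{2\iu\delta}$, the numbers $\delta\in\R/\pi\mathbb Z$ are the \emph{phase
shifts}. We count them with multiplicity. See \cite{Yafaev} for the general
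theory.

Much is known when more data are available. For a radial potential the phase
shifts can be labeled by angular momentum, and the labeled phase shifts at one
energy determine a compactly supported radial potential \cite{Loeffel,Ramm}.
The full scattering matrix at one energy determines a sufficiently regular,
exponentially decaying potential in dimension at least three
\cite{EskinRalston,Novikov}. Uniqueness in the plane, under stronger decay
assumptions, follows from \cite{Bukhgeim,GST}. The direct problem has also been
studied in detail. The distribution of the phase shifts as $h\to0$ with $E$
fixed is described in \cite{DGHH,GHZ} for compactly supported potentials, and in
\cite{GH} for polynomially decaying ones.

Several kinds of nonuniqueness are known as well. There are nonzero potentials
that are transparent at one energy \cite{Sabatier}, and in the plane they can be
chosen in the Schwartz class \cite{GN}. These constructions concern a single
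value of $h$. For confining potentials there are noncongruent pairs with the
same semiclassical spectral invariants, but their eigenvalues are not exactly
equal \cite{GuilleminHezari,West}. Exact coincidences of scattering data have
been obtained for Riemannian manifolds, by Sunada's method \cite{Sunada} and by
torus actions; see \cite{BrooksPerry} and the survey \cite{GPS}. Those examples
rely on a non-Euclidean metric or on nontrivial topology, and neither is
available for $-h^2\Delta+V$ on Euclidean space. The problem of recovering $V$
from the phase shifts of this operator was posed by Zelditch
\cite[Problem~4]{Zelditch}. We know of no earlier pair of noncongruent
potentials with the same phase shifts for all $h$.

\subsection{The inverse phase shift problem and main results}

Potentials $V_1$ and $V_2$ are \emph{congruent} if $V_1=V_2\circ J$ for an
isometry $J$ of the plane, which may reverse orientation. Congruent potentials
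have the same phase shifts. We consider the problem in the following form.

\begin{problem}
\label{prob:main}
Fix $E>0$. Do the phase shifts at energy $E$, given for all $h>0$, determine a
short-range potential up to congruence?
\end{problem}

The answer is no, even for real-analytic potentials. Put
\[
a_1=\frac{1+\iu\sqrt7}{2},\qquad a_2=\frac{1-\iu\sqrt7}{2}.
\]
For $j\in\{1,2\}$ and $\eps\geq0$, define
\begin{align}
P_{j,\eps}(z)&=z^7-7a_j\eps z^4+7(a_j-3)\eps^2z+\iu\eps,
\label{eq:polynomials}\\
V_{j,\eps}(z)&=E\left(1-\frac{|P_{j,\eps}'(z)|^2}
{49\bigl(1+|P_{j,\eps}(z)|^2\bigr)^{6/7}}\right).
\label{eq:potentials}
\end{align}
At $\eps=0$ both formulas give the decreasing radial potential
\[
V_0(z)=E\bigl(1-|z|^{12}(1+|z|^{14})^{-6/7}\bigr).
\]
We write $\langle z\rangle=(1+|z|^2)^{1/2}$.

\begin{theorem}
\label{thm:main}
There is a unitary operator $U$ on $L^2(\T)$ such that the following hold for
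every $E>0$ and every $\eps\in(0,1]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $V_{j,\eps}$ is real analytic and admissible. Its maximum is $E$,
and it is attained at exactly six points.
\item For every $h>0$,
\[
S_h(E;V_{2,\eps})=U\,S_h(E;V_{1,\eps})\,U^{-1}.
\]
In particular, the phase shifts agree, with multiplicities, for every $h>0$.
\item No two of the potentials $V_{j,\eps}$, with $j\in\{1,2\}$ and
$0<\eps\leq1$, are congruent.
\item For every multi-index $\gamma$ there is a constant $C_\gamma$,
independent of $\eps$, such that
\[
\bigl|\partial^\gamma(V_{j,\eps}-V_0)(z)\bigr|
\leq C_\gamma E\,\eps\,\langle z\rangle^{-3-|\gamma|}.
\]
\end{enumerate}
\end{theorem}

If Coulomb singularities are allowed, the energy can lie strictly above the
potential.

\begin{theorem}
\label{thm:coulomb}
For every $E>0$ there are noncongruent admissible potentials $W_1,W_2$ with the
following properties.
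\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $W_j$ is real analytic and strictly negative outside a set of nine
points. Near each such point $z_0$ it equals $E-\phi(z)/|z-z_0|$, with $\phi$
positive and real analytic.
\item For every $h>0$, $S_h(E;W_2)=U\,S_h(E;W_1)\,U^{-1}$, where $U$ is the
operator of Theorem~\ref{thm:main}.
\end{enumerate}
\end{theorem}

With $n=1-V/E$, equation \eqref{eq:schrodinger} becomes
\begin{equation}
\Delta u+k^2nu=0.
\label{eq:helmholtz}
\end{equation}
The theorems thus also give noncongruent isotropic media whose scattering
matrices are unitarily equivalent at every frequency.

The results have two limitations. The construction is two-dimensional, and its
potentials do not have compact support. Also, each example either reaches the
level $E$ or has singularities. We do not decide Problem~\ref{prob:main} within
the class of compactly supported potentials, or within the class of smooth
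potentials with $\sup V<E$. Nor do we treat the companion problem for convex
obstacles \cite[Problem~5]{Zelditch}.

\subsection{Proof strategy}

We begin with the ingredients that are taken from earlier work.

The algebraic input is that $P_{1,\eps}(x)-P_{2,\eps}(y)$ has a cubic factor.
Factorizations of this kind are classical \cite{CNC,Fried}. In degree seven they
express the incidence between the points and lines of the Fano plane. The
identity we use is a rescaling of the one in
\cite[Section~2]{AmmariColbrook}. Summing a function over incident sheets is the
transplantation form of Sunada's method \cite{Berard,BCDS}.

Hu, Shi, and Tang \cite{HST} showed that these polynomial covers can be used in
the plane for a conformally invariant problem, where their branch points do no
harm. They obtained Steklov-isospectral domains in this way, and brought them
close to a disk by letting the branch values coalesce. We use both of these
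techniques. Ammari and Colbrook \cite{AmmariColbrook} used the explicit cubic
correspondence to intertwine the Neumann--Poincar\'e operators of two
lemniscates. We also follow them in breaking the mirror symmetry with a nonreal
constant term, and in excluding rotations by a ratio of coefficients.

The first new step is to find a conformally invariant family inside the
Schr\"odinger equation. A holomorphic change of variable multiplies the
coefficient $n$ in \eqref{eq:helmholtz} by the squared modulus of its
derivative. This destroys the family in which $E$ varies, but it preserves the
family in which $h$ varies and $E$ is fixed. We therefore take
\[
n_j=|P_j'|^2\,(m\circ P_j)
\]
for a single function $m$. The metric $n_j|\mathrm dz|^2$ has cone points at the
zeros of $P_j'$. The potential $E(1-n_j)$ is nevertheless smooth there, and
simply takes the value $E$.

The second step makes the branch point at infinity into a Euclidean end. We
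choose $m$ so that $m|\mathrm dw|^2$ is asymptotic to a cone of angle $2\pi/7$,
which gives $n_j\to1$. At infinity, the three branches of the cubic
correspondence differ from rotations by $O(|z|^{-2})$. Transplantation therefore
introduces no phase depending on $h$, and acts on incoming and outgoing data by
the same sum of three rotations. A Gauss sum shows that this operator is
invertible, and $U$ is its unitary part.

For Theorem~\ref{thm:coulomb} we let $m$ blow up to first order at the critical
values. As in the Levi-Civita regularization of the Kepler problem, this exactly
cancels the zeros of $|P_j'|^2$. Coulomb centers remain at the unramified
preimages.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} constructs the scattering matrix and proves a
transplantation formula and a criterion used for noncongruence.
Section~\ref{sec:proofs} records the algebraic identities and proves the two
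theorems.

\section{Analytic preliminaries}
\label{sec:prelim}

\subsection{Radiation data and the scattering matrix}

The facts in this subsection are standard. We include proofs because we need the
uniform remainder in \eqref{eq:data}, and because planar Coulomb potentials are
not locally square integrable. Throughout, $V$ is admissible and $E,h>0$ are
fixed.

\begin{lemma}
\label{lem:flux}
If a solution of \eqref{eq:schrodinger} has radiation data $(f,g)$, then
$\|f\|_{L^2(\T)}=\|g\|_{L^2(\T)}$.
\end{lemma}

\begin{proof}
For large $r$ and $\omega\in\T$, put
\[
A=e^{-\iu(kr-\pi/4)}f(-\omega),\qquad B=e^{\iu(kr-\pi/4)}g(\omega),
\]
and consider, for $|y|\leq1$,
\[
\psi(y)=r^{1/2}u(r\omega+y)-Ae^{-\iu k\omega\cdot y}-Be^{\iu k\omega\cdot y}.
\]
The point $r\omega+y$ has modulus $r+\omega\cdot y+O(1/r)$ and direction
$\omega+O(1/r)$. By \eqref{eq:data} and the uniform continuity of $f$ and $g$,
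we have $\|\psi\|_\infty=o(1)$, uniformly in $\omega$. Moreover,
\[
\Delta\psi=-k^2\psi+h^{-2}r^{1/2}(Vu)(r\omega+\cdot),
\]
so $\|\Delta\psi\|_\infty=o(1)$. The interior gradient estimate for the Poisson
equation gives $\nabla\psi(0)=o(1)$. Hence
$r^{1/2}\partial_ru(r\omega)=\iu k(B-A)+o(1)$, and
\[
\operatorname{Im}\int_{|z|=r}\overline u\,\partial_ru\dd s
=k\bigl(\|g\|_{L^2}^2-\|f\|_{L^2}^2\bigr)+o(1).
\]
By elliptic regularity, $u\in W^{2,3/2}_{\mathrm{loc}}\subset
H^1_{\mathrm{loc}}$, and $u$ is $C^1$ outside a compact set. Green's formula
identifies the left-hand side with the imaginary part of
\[
\int_{|z|<r}\bigl(|\nabla u|^2+h^{-2}(V-E)|u|^2\bigr)\dd A,
\]
which is zero.
\end{proof}

\begin{proposition}
\label{prop:scattering}
Every $f\in C^\infty(\T)$ is the first component of the radiation data of some
solution. There is a unique unitary operator $S=S_h(E;V)$ such that $g=Sf$
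whenever a solution has radiation data $(f,g)$. The operator $S-I$ is compact.
\end{proposition}

\begin{proof}
Let $\Phi(z)=\frac{\iu}{4}H_0^{(1)}(k|z|)$ be the outgoing fundamental solution
of $-\Delta-k^2$. It satisfies $|\Phi(z)|\leq C|z|^{-1/2}$ for all $z\neq0$ and
has a logarithmic singularity at $0$. In particular, $\Phi\in L^6(\C)$.

Suppose that $F\in L^{3/2}_{\mathrm{loc}}$ is $O(|z|^{-3})$ at infinity. We
claim that, uniformly in $\omega$,
\begin{equation}
r^{1/2}e^{-\iu(kr-\pi/4)}(\Phi*F)(r\omega)\longrightarrow
\frac{\iu}{\sqrt{8\pi k}}\int_\C e^{-\iu k\omega\cdot y}F(y)\dd A(y).
\label{eq:farfield}
\end{equation}
On $|y|\leq r/2$ the kernel $r^{1/2}\Phi(r\omega-y)$ is bounded. Since
$F\in L^1$, the asymptotics of the Hankel function show that this region gives
the stated limit. The remaining region contributes at most
\[
Cr^{1/2}\int_{|y|>r/2}|r\omega-y|^{-1/2}|y|^{-3}\dd A(y)=O(1/r).
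\]

Put $q=h^{-2}V\in L^1\cap L^{6/5}$, and define $Ku=\Phi*(qu)$ on the space
$C_b$ of bounded continuous functions on $\C$. The image of the unit ball under
$K$ is equicontinuous, by H\"older's inequality and continuity of translations
in $L^6$. It is dominated by $|\Phi|*|q|$, which is bounded and tends to zero at
infinity. Thus $K$ is compact, and $I+K$ is Fredholm of index zero.

The operator $K$ is symmetric for the bilinear form $[u,v]=\int quv\dd A$.
Hence the functionals $[\,\cdot\,,v]$, with $v\in\ker(I+K)$, vanish on the range
of $I+K$. Such a functional is zero only if $qv=0$, and then $v=-Kv=0$. By
counting dimensions, the range of $I+K$ is exactly their common kernel.

For $f\in C^\infty(\T)$ let
\[
u_f(z)=\sqrt{\frac{k}{2\pi}}\int_\T e^{\iu kz\cdot\theta}f(\theta)\dd\theta.
\]
This solves the free equation, and by stationary phase it has radiation data
$(f,f)$. If $v\in\ker(I+K)$, then $v=-\Phi*(qv)$ solves \eqref{eq:schrodinger}
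and has radiation data of the form $(0,g)$, by \eqref{eq:farfield}.
Lemma~\ref{lem:flux} gives $g=0$. The Fourier transform of $qv$ therefore
vanishes on the circle of radius $k$, and so $[u_f,v]=0$.

It follows that $u+Ku=u_f$ has a solution with
$\|u\|_\infty\leq C\|u_f\|_\infty\leq C'\|f\|_{L^2}$. This $u$ solves
\eqref{eq:schrodinger} and has radiation data $(f,g)$, where
\begin{equation}
g(\omega)=f(\omega)-\frac{\iu}{\sqrt{8\pi k}}
\int_\C e^{-\iu k\omega\cdot y}q(y)u(y)\dd A(y).
\label{eq:amplitude}
\end{equation}

By Lemma~\ref{lem:flux}, the radiation data of solutions form the graph of a
linear isometry. Its domain contains $C^\infty(\T)$. If $u$ has data $(f,g)$,
then $\overline u$ has data
$(\overline g(-\,\cdot),\overline f(-\,\cdot))$, so its range also contains
$C^\infty(\T)$. The isometry thus extends uniquely to a unitary operator $S$.
Finally, \eqref{eq:amplitude} and $q\in L^1$ show that $S-I$ maps the smooth
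functions of $L^2$ norm at most one to a bounded equicontinuous family. Hence
$S-I$ is compact.
\end{proof}

\subsection{Transplantation along a polynomial correspondence}

The following proposition converts a factorization into an identity between
scattering matrices.

\begin{proposition}
\label{prop:transplant}
Let $P_1,P_2$ be nonconstant complex polynomials. Suppose that $P_1(x)-P_2(y)$
is divisible by
\[
H(x,y)=\prod_{\nu=1}^N(x-\zeta_\nu y)-c,
\]
where $N\geq2$, $c\in\C$, and $\zeta_1,\dots,\zeta_N\in\T$ are distinct. Let $m$
be a real function that is smooth outside a finite subset of $\C$, and suppose
that
\[
V_j=E\bigl(1-|P_j'|^2\,(m\circ P_j)\bigr),\qquad j\in\{1,2\},
\]
are admissible. Define $Tf(\omega)=\sum_\nu f(\zeta_\nu\omega)$. Then
\[
S_h(E;V_2)\,T=T\,S_h(E;V_1)\qquad\text{for every }h>0.
\]
If $T$ is invertible on $L^2(\T)$, the same identity holds with $T$ replaced by
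the unitary operator $T(T^*T)^{-1/2}$.
\end{proposition}

\begin{proof}
Write $n_j=1-V_j/E$ and $S_j=S_h(E;V_j)$. Let $u$ solve $\Delta u+k^2n_1u=0$ with
radiation data $(f,g)$. Denote by $x_1(y),\dots,x_N(y)$ the roots of the monic
polynomial $H(\,\cdot\,,y)$, repeated according to multiplicity, and set
\[
v(y)=\sum_{\nu=1}^Nu\bigl(x_\nu(y)\bigr).
\]
The multiset of roots depends continuously on $y$, so $v$ is continuous on $\C$.

Let $Y$ be the finite set of points $y$ for which $P_2(y)$ is a critical value
of $P_1$ or a singular point of $m$. If $y\notin Y$, all roots of $P_1-P_2(y)$
are simple, and hence so are those of $H(\,\cdot\,,y)$. Near such a point the
$x_\nu$ can be chosen holomorphic, and
\[
P_1\circ x_\nu=P_2,\qquad (P_1'\circ x_\nu)\,x_\nu'=P_2'.
\]
Consequently $|x_\nu'|^2\,(n_1\circ x_\nu)=n_2$. Since $n_1$, and therefore $u$,
is smooth near $x_\nu(y)$, we obtain
\[
\Delta(u\circ x_\nu)=|x_\nu'|^2\,(\Delta u)\circ x_\nu
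=-k^2n_2\,(u\circ x_\nu).
\]
Thus $\Delta v+k^2n_2v=0$ on $\C\setminus Y$.

Take a disk containing exactly one point of $Y$. On this disk $k^2n_2v$ belongs
to $L^{3/2}$, so its logarithmic potential is a continuous function $\chi$ with
$\Delta\chi=k^2n_2v$. The function $v+\chi$ is continuous on the disk and
harmonic away from one point, hence harmonic throughout. So $v$ is a solution on
all of $\C$.

For large $|y|$, the quotients $x_\nu(y)/y$ are the roots of
$\prod_\nu(X-\zeta_\nu)=cy^{-N}$. The $\zeta_\nu$ are distinct, so after
relabeling
\[
x_\nu(y)=\zeta_\nu y+O(|y|^{1-N}).
\]
Thus $x_\nu(r\omega)$ has modulus $r+o(1)$ and direction $\zeta_\nu\omega+o(1)$,
uniformly in $\omega$. Substituting in \eqref{eq:data} shows that $v$ has
radiation data $(Tf,Tg)$. By Proposition~\ref{prop:scattering}, $S_2Tf=TS_1f$ for
all smooth $f$, and then for all $f\in L^2(\T)$.

Taking adjoints and using unitarity gives $T^*S_2=S_1T^*$. Hence $S_1$ commutes
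with $T^*T$. If $T$ is invertible, $S_1$ also commutes with $(T^*T)^{-1/2}$,
which proves the last assertion.
\end{proof}

\subsection{Rigidity of conjugate zero sets}

A congruence between two of our potentials must match certain finite sets. The
next lemma leaves only three candidates.

\begin{lemma}
\label{lem:rigidity}
Let $Z$ be the zero set of a polynomial
\[
A(z)=z^{3N}+c_1z^{3N-3}+c_2z^{3N-6}+\dots+c_N
\]
with simple zeros. Suppose that $c_1\neq0$ and $c_N/c_1^N\notin\R$. Then every
isometry $J$ of the plane with $J(Z)=\{\overline z:z\in Z\}$ has the form
$J(z)=\eta\overline z$ with $\eta^3=1$.
\end{lemma}

\begin{proof}
Both sets have centroid $0$. Hence $J(z)=\eta z$ or $J(z)=\eta\overline z$ for
some $\eta\in\T$. The monic polynomial with zero set $\eta Z$ has coefficients
$\eta^{3\nu}c_\nu$.

In the first case $\eta^{3\nu}c_\nu=\overline{c_\nu}$ for all $\nu$, which makes
$c_N/c_1^N$ real. This is excluded. In the second case $\overline\eta Z=Z$, so
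$\overline\eta^{\,3}c_1=c_1$ and $\eta^3=1$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\subsection{Algebraic input}

The numbers $a_1,a_2$ satisfy
\begin{equation}
a_1+a_2=1,\qquad a_1a_2=2,\qquad a_j^2=a_j-2.
\label{eq:relations}
\end{equation}
When $\eps>0$ is fixed, we write $P_j=P_{j,\eps}$ and
\[
p_j=P_j-\iu\eps,\qquad
D_j(z)=\tfrac17P_j'(z)=z^6-4a_j\eps z^3+(a_j-3)\eps^2.
\]
The coefficients of $p_2$ and $D_2$ are the complex conjugates of those of $p_1$
and $D_1$. As a quadratic in $z^3$, the polynomial $D_j$ has nonzero constant
term and discriminant $4(3a_j-5)\eps^2\neq0$. It therefore has six simple zeros.

Let $\zeta=e^{2\pi\iu/7}$. The quadratic Gauss sum modulo seven gives
\begin{equation}
\zeta^3+\zeta^5+\zeta^6=-a_1,\qquad \zeta+\zeta^2+\zeta^4=-a_2.
\label{eq:gauss}
\end{equation}

\begin{lemma}[{cf.\ \cite[Section~2]{AmmariColbrook}}]
\label{lem:factor}
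The polynomial $P_1(x)-P_2(y)$ is divisible by
\[
H(x,y)=(x-\zeta^3y)(x-\zeta^5y)(x-\zeta^6y)-\iu\sqrt7\,\eps.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gauss}, the product of the three linear factors is
\[
H_3=x^3+a_1x^2y-a_2xy^2-y^3.
\]
Put
\[
G_4=x^4-a_1x^3y-x^2y^2-a_2xy^3+y^4,\qquad
L=(1+5a_1)x+(1+5a_2)y.
\]
Expanding with \eqref{eq:relations} and $\iu\sqrt7=a_1-a_2$ gives
\begin{align*}
H_3G_4&=x^7-y^7,\\
H_3L+\iu\sqrt7\,G_4&=7a_1x^4-7a_2y^4,\\
\iu\sqrt7\,L&=7(a_1-3)x-7(a_2-3)y.
\end{align*}
Hence $(H_3-\iu\sqrt7\,\eps)(G_4-\eps L)=P_1(x)-P_2(y)$.
\end{proof}

The constant term $\iu\eps$ is there to exclude the three reflections left by
Lemma~\ref{lem:rigidity}.

\begin{lemma}
\label{lem:mirror}
If $\eps>0$ and $J(z)=\eta\overline z$ with $\eta^3=1$, then $|P_2\circ J|$ and
$|P_1|$ are different functions.
\end{lemma}

\begin{proof}
Each $p_j$ is $z$ times a polynomial in $z^3$, so
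$p_2(J(z))=\eta\,\overline{p_1(z)}$. Let $z_0$ be a zero of $P_1$. Then
$p_1(z_0)=-\iu\eps$, and
\[
P_2(J(z_0))=\iu\eps(\eta+1)\neq0.\qedhere
\]
\end{proof}

\subsection{The intertwining operator}

For the factor in Lemma~\ref{lem:factor}, the operator of
Proposition~\ref{prop:transplant} is
\[
Tf(\omega)=f(\zeta^3\omega)+f(\zeta^5\omega)+f(\zeta^6\omega).
\]
It multiplies the function $\omega^\ell$, $\ell\in\mathbb Z$, by
$\tau_\ell=\zeta^{3\ell}+\zeta^{5\ell}+\zeta^{6\ell}$. The exponents $3,5,6$ are
the quadratic nonresidues modulo seven, so \eqref{eq:gauss} yields
\[
\tau_\ell=
\begin{cases}
3,&\ell\equiv0\pmod 7,\\
-a_1,&\ell\equiv1,2,4\pmod 7,\\
-a_2,&\ell\equiv3,5,6\pmod 7.
\end{cases}
\]
Thus $T$ is invertible. Its unitary part $U=T(T^*T)^{-1/2}$ is the Fourier
multiplier with symbol $\tau_\ell/|\tau_\ell|$, and does not depend on $E$, $h$,
$\eps$, or $m$. Proposition~\ref{prop:transplant} now gives the following.

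\begin{proposition}
\label{prop:equivalence}
Let $\eps>0$, and let $m$ be real and smooth outside a finite set. If the two
potentials $V_j=E\bigl(1-|P_j'|^2(m\circ P_j)\bigr)$ are admissible, then
\[
S_h(E;V_2)=U\,S_h(E;V_1)\,U^{-1}\qquad\text{for every }h>0.
\]
\end{proposition}

\subsection{Decay, coalescence, and noncongruence}

We prove Theorem~\ref{thm:main}. The potentials \eqref{eq:potentials} correspond
to
\[
m(w)=\tfrac1{49}(1+|w|^2)^{-6/7}.
\]
They are jointly real analytic in $z$ and $\eps$. For $\eps>0$ we have
$V_{j,\eps}\leq E$, with equality exactly at the six zeros of $D_j$.

To examine them at infinity, put $\xi=1/z$. Then $V_{j,\eps}=E(1-N_j)$, where
\[
N_j(\xi,\eps)=
\frac{\bigl|1-4a_j\eps\xi^3+(a_j-3)\eps^2\xi^6\bigr|^2}
{\Bigl(|\xi|^{14}+\bigl|1-7a_j\eps\xi^3+7(a_j-3)\eps^2\xi^6
+\iu\eps\xi^7\bigr|^2\Bigr)^{6/7}}.
\]
The denominator never vanishes, so $N_j$ is real analytic on $\C\times\R$. For
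each $\eps$, the function $N_j-1$ vanishes to order at least three at $\xi=0$.
Hence $V_{j,\eps}=O(|z|^{-3})$. This proves (i), and (ii) follows from
Proposition~\ref{prop:equivalence}.

We may also write
\[
N_j(\xi,\eps)-N_j(\xi,0)=\eps M_j(\xi,\eps),
\]
where $M_j$ is real analytic and vanishes to order at least three at $\xi=0$. By
the chain rule,
\[
\bigl|\partial_z^\gamma\bigl(M_j(1/z,\eps)\bigr)\bigr|
\leq C_\gamma|z|^{-3-|\gamma|}
\qquad(|z|\geq1,\ 0\leq\eps\leq1).
\]
This gives (iv) for $|z|\geq1$. For $|z|\leq1$ it follows from joint smoothness
in $z$ and $\eps$.

It remains to prove (iii). A congruence must match the sets on which the two
potentials equal $E$. For $V_{j,\eps}$ this set has centroid $0$, and the product
of the distances from its six points to the centroid is
$|a_j-3|\eps^2=\sqrt8\,\eps^2$. Congruent members of the family thus have the
same $\eps$.

Suppose that $V_{1,\eps}=V_{2,\eps}\circ J$. Then $J$ carries the zeros of $D_1$
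onto their complex conjugates. Lemma~\ref{lem:rigidity} applies to $D_1$ with
$N=2$, since
\[
\frac{c_2}{c_1^2}=\frac{a_1-3}{16a_1^2}=\frac{a_1+5}{64}\notin\R.
\]
Hence $J(z)=\eta\overline z$ with $\eta^3=1$, and so $|D_2\circ J|=|D_1|$.
Formula \eqref{eq:potentials} now gives $|P_2\circ J|=|P_1|$ away from six
points, and therefore everywhere. This contradicts Lemma~\ref{lem:mirror}, and
Theorem~\ref{thm:main} is proved. \qed

\subsection{Attractive potentials with Coulomb centers}

We prove Theorem~\ref{thm:coulomb}, taking $\eps=1$. Let
\[
R_j(z)=z^9-13a_jz^6+(46a_j-111)z^3+27(5a_j+2).
\]
We use the identity
\begin{equation}
p_j^3+1728=D_j^2R_j,
\label{eq:klein}
\end{equation}
which is a form of Klein's resolvent of degree seven \cite{Klein}. To check it,
write $s=z^3$ and $a=a_j$. By \eqref{eq:relations}, both sides expand to
\begin{multline*}
s^7-21as^6+(168a-357)s^5+(931a+1274)s^4+(5145-4851a)s^3\\
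-(2058a+10290)s^2+343(17a-11)s+1728.
\end{multline*}

The derivative of $p_j^3+1728$ is $21p_j^2D_j$, and $p_j\neq0$ at the zeros of
$p_j^3+1728$. Since $D_j$ has simple zeros, every multiple zero of $p_j^3+1728$
is a zero of $D_j$ and has multiplicity exactly two. Hence $R_j$ has nine simple
zeros.

For a constant $\Lambda>0$ to be chosen, put
\[
\mu(w)=\langle w\rangle^{9/7}+\Lambda\langle w\rangle^{6/7},
\qquad
m(w)=\frac{\mu(w)}{49\,|(w-\iu)^3+1728|}.
\]
By \eqref{eq:klein}, the potential $E\bigl(1-|P_j'|^2(m\circ P_j)\bigr)$ agrees
outside a finite set with
\[
W_j=E\left(1-\frac{\mu\circ P_j}{|R_j|}\right).
\]
This function is real analytic away from the zeros of $R_j$, and near each zero
it has the form stated in (i). In particular, $W_j\in L^{3/2}_{\mathrm{loc}}$.

As $z\to\infty$,
\[
\frac{\langle P_j\rangle^{9/7}}{|R_j|}=1+O(|z|^{-3}),
\qquad
\frac{\langle P_j\rangle^{6/7}}{|R_j|}=|z|^{-3}\bigl(1+o(1)\bigr),
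\]
so $W_j$ is admissible. Both quotients have positive lower bounds on bounded
sets. There are therefore $C_0,c_0>0$ such that, wherever $R_j\neq0$,
\[
\frac{\langle P_j\rangle^{9/7}}{|R_j|}\geq1-C_0\langle z\rangle^{-3},
\qquad
\frac{\langle P_j\rangle^{6/7}}{|R_j|}\geq c_0\langle z\rangle^{-3}.
\]
Choosing $\Lambda>C_0/c_0$ makes both potentials strictly negative. This proves
(i), and Proposition~\ref{prop:equivalence} gives (ii).

Finally, suppose that $W_1=W_2\circ J$. Then $J$ matches the singular sets, so it
carries the zeros of $R_1$ onto their complex conjugates. Since
$5a_1+2=a_1^6$ and $a_1^3=-a_1-2$, the coefficients of $R_1$ satisfy
\[
\frac{c_3}{c_1^3}=\frac{27a_1^6}{(-13a_1)^3}
=\frac{27(a_1+2)}{13^3}\notin\R.
\]
Lemma~\ref{lem:rigidity} gives $J(z)=\eta\overline z$ with $\eta^3=1$, and so
$|R_2\circ J|=|R_1|$. The function $\mu(w)$ is strictly increasing in $|w|$, so
$|P_2\circ J|=|P_1|$. This again contradicts Lemma~\ref{lem:mirror}, and the
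proof of Theorem~\ref{thm:coulomb} is complete. \qed

\end{document}
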